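\documentclass[reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\be}{\beta}
\newcommand{\kap}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\tht}{\theta}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lp}{\triangle}
\newcommand{\Cc}{\mathcal{C}^{\beta-\kappa}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\DeclareMathOperator{\Div}{div}

\title[Optimal smoothing and sharp well-posedness for gSQG]{Optimal Gevrey smoothing and sharp Besov well-posedness for the supercritical generalized SQG equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

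\begin{document}
\begin{abstract}
We study the generalized surface quasi-geostrophic equations with velocity of order $\be-1\in(0,1)$ and dissipation of order $\kap\in(0,1)$. Jolly, Kumar and Martinez showed that data in the critical space $H^{1+\be-\kap}$ give unique solutions that enter Gevrey classes of every exponent less than $\kap$. We reach the optimal exponent $\kap$, with any radius that is a fixed fraction of the linear one. We also prove continuous dependence on the data, and extend all of this to a larger scale of spaces containing non-decaying functions. This settles the question of critical Besov spaces: the problem is well-posed in $B^{\be-\kap+2/p}_{p,q}$ if and only if $p=2$, or $\kap>\be-1$, or $\kap=\be-1$ and $q=1$. For $\kap<\be-1$ we determine the exact regularity threshold for existence in $L^p$-based spaces and the exact loss of derivatives. The proofs rest on an energy estimate localized around particle paths, at the distance that a wave travels before it is dissipated.
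\end{abstract}
\maketitle

{\noindent\small\textbf{Keywords:} generalized SQG equation, critical space, Besov space, Gevrey regularity, continuous dependence, dispersion, commutator estimates}

\section{Introduction}

This paper concerns the initial value problem on $\RR^2$ for the dissipative generalized surface quasi-geostrophic (gSQG) equation
\begin{equation}\label{eq}
\partial_t\tht+\gamma\Lam^\kap\tht+u\cdot\nabla\tht=0,\qquad u=u[\tht]:=-\nabla^\perp\Lam^{\be-2}\tht,\qquad \tht(0)=\tht_0 .
\end{equation}
Here $\tht$ is real, $\Lam=(-\Delta)^{1/2}$ and $\nabla^\perp=(-\partial_2,\partial_1)$. Throughout we assume
\[
\gamma>0,\qquad 1<\be<2,\qquad 0<\kap<1 .
\]
The equation is invariant under $\tht\mapsto a^{\kap-\be}\tht(a^\kap t,ax)$. The critical Sobolev and Besov exponents are therefore
\[
\si_c:=1+\be-\kap,\qquad s_p:=\be-\kap+2/p .
\]
We prove well-posedness and optimal Gevrey smoothing in a family of spaces that includes $H^{\si_c}$ (Theorem \ref{T1}). We then show that the resulting Besov theory cannot be improved (Theorem \ref{T2}).

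For the SQG equation, $\be=1$, the critical theory is well developed. Miura \cite{Mi} treated large data in $H^{2-\kap}$, and critical Besov spaces were treated in \cite{CMZ,HK}. Following the approach of Foias and Temam \cite{FT}, Gevrey smoothing of every exponent $\alpha<\kap$ was proved in \cite{Bi,BMS}. Li \cite{Li} reached $\alpha=\kap$, with radius $(1-\varepsilon)\gamma t$ in $H^{2-\kap}$ and radius $\gamma t/2$ in the critical Besov spaces with $p,q<\infty$.

When $\be>1$ the velocity is rougher than the scalar, and the local theory depends on commutator structures found in \cite{CCCGW,HKZ}. The work closest to ours is that of Jolly, Kumar and Martinez \cite{JKM}. For $\tht_0\in H^{\si_c}$ they construct a unique local solution, which is global for small data. They show that $e^{ct^{\alpha/\kap}\Lam^\alpha}\tht(t)\in\dot H^{\si_c+\delta}$ for every $\alpha<\kap$ and small $\delta>0$. They single out three matters that they do not resolve: the endpoint $\alpha=\kap$, the continuity of the solution operator, and the extension to $L^p$-based Besov spaces. The long-time behavior of their solutions is studied in \cite{Ku}. Earlier results in the range $\be<1+\kap/2$, some with smallness in $\dot B^{\be-\kap}_{\infty,\infty}$, are discussed in \cite{JKM,Ku}.

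We resolve all three matters. For the third, the answer differs from the SQG case. Linearizing \eqref{eq} produces the operator
\[
\partial_t+\gamma\Lam^\kap+u\cdot\nabla+\nabla^\perp\tht\cdot\nabla\Lam^{\be-2},
\]
whose last term is dispersive of order $\be-1$. A wave of frequency $2^j$ lives for a time of about $2^{-\kap j}$. During that time it travels about $2^{(\be-1-\kap)j}$ wavelengths relative to the fluid. If $\kap<\be-1$, it can thus focus or spread before it is damped, which changes its $L^p$ norm for $p\neq2$. Dispersive effects are known to cause ill-posedness for related inviscid problems; see \cite{CM} for H\"older spaces, \cite{KL} for patches, and \cite{CJO} for more singular velocities.

We accordingly measure each dyadic block in $L^2$ on squares whose side is the distance traveled, and in $\ell^p$ across the squares. Summation over frequency-dependent cubes is borrowed from work on quasilinear Schr\"odinger equations \cite{MMT}. Our main tool is an energy estimate with a weight that follows a particle path (Lemma \ref{L:energy}). It treats transport, dispersion and dissipation together, for every $p\in[1,\infty]$. The symbol estimates for the Gevrey operator in Section \ref{S:comm} adapt those of Li \cite{Li}, and we use frequency envelopes in the sense of Tao \cite{Ta}. The negative results combine Lax's geometric optics construction \cite{La} with a Baire category argument.

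\section{Mathematical Preliminaries}

We write $\|\cdot\|_p$ for the norm of $L^p(\RR^2)$, $\lb\cdot,\cdot\rb$ for the $L^2$ pairing, $\lb x\rb=(1+|x|^2)^{1/2}$ and $a_+=\max\{a,0\}$. Implicit constants may depend on $\be$, $\kap$ and the indices of the spaces involved. The spectrum of a function is the support of its Fourier transform.

\subsection{Littlewood-Paley decomposition}
Fix a smooth, radially nonincreasing function $\chi$ with $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$. For $j\in\ZZ$ let $\chi_j=\chi(2^{-j}\cdot)$, $\phi_j=\chi_j-\chi_{j-1}$ and $\tilde\phi_j=\chi_{j+1}-\chi_{j-2}$. Then $\phi_j$ is supported in $\mathcal A_j=\{2^{j-1}\le|\xi|\le2^{j+1}\}$, and $\tilde\phi_j=1$ there. The multipliers with symbols $\chi_j$ and $\phi_j$ are $S_j$ and $\lp_j$. For functions other than $\tht$ we abbreviate $f_j=\lp_jf$. The Besov norm is
\[
\|f\|_{B^s_{p,q}}=\|S_0f\|_p+\big\|(2^{sj}\|f_j\|_p)_{j\ge1}\big\|_{\ell^q}.
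\]
We put $b^s_{p,q}=B^s_{p,q}$ for $q<\infty$, and we let $b^s_{p,\infty}$ be the subspace of $B^s_{p,\infty}$ on which $2^{sj}\|f_j\|_p\to0$ as $j\to\infty$. See \cite{BCD} for background.

Every critical space $B^{s_p}_{p,q}$ embeds in $\Cc:=B^{\be-\kap}_{\infty,\infty}$. For $f\in\Cc$ the series $u[f]=\sum_{k\in\ZZ}u[f_k]$ converges uniformly, because $\be>1>\kap$, and $u[f]\in C^{1-\kap}$. By a \emph{solution} on $[0,T]$ we mean a continuous function $\tht\in L^\infty(0,T;\Cc)$ that equals $\tht_0$ at $t=0$ and satisfies \eqref{eq} in distributions, with $u\cdot\nabla\tht=\Div(u\tht)$.

\begin{Lem}\label{L:compact}
Let $\tht^n$ solve \eqref{eq}, or \eqref{eq} with $-\frac1n\Delta\tht^n$ added to its left side. Suppose that the $\tht^n$ are bounded in $L^\infty(0,T;\Cc)$ and that $\tht^n(0)\to\tht_0$ uniformly. Then a subsequence converges locally uniformly to a solution with datum $\tht_0$.
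\end{Lem}

\begin{proof}
The time derivatives are bounded in $L^\infty(0,T;B^{-2}_{\infty,\infty})$. By interpolation the $\tht^n$ are uniformly H\"older continuous in $(t,x)$, so the Arzel\`a--Ascoli theorem applies. Each $u[\lp_k\tht^n]$ then converges pointwise, and the series defining $u[\tht^n]$ converges uniformly in $n$. Dominated convergence allows passage to the limit in the weak formulation.
\end{proof}

\subsection{Spaces adapted to the dispersion}
Fix $p\in[1,\infty]$. Let $W(x)=\lb x\rb^{-3}$, and for $R>0$ set
\[
[g]_R:=R^{-2/p}\Big\|\,\big\|W\big(\tfrac{\cdot-x}{R}\big)g\big\|_2\Big\|_{L^p_x}.
\]
This norm is translation invariant and satisfies $[fg]_R\le\|f\|_\infty[g]_R$ and $[k*g]_R\le\|k\|_1[g]_R$. For $p=2$ it equals $\|W\|_2\|g\|_2$. The following facts are proved in Appendix \ref{A:norms}.

\begin{Lem}\label{L:norms}
\begin{enumerate}
\item[(a)] $[g]_R\approx\|(\|g\|_{L^2(Q)})_Q\|_{\ell^p}$, where $Q$ runs over a grid of squares of side $R$.
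\item[(b)] For $n\ge1$, $\ n^{-(2/p-1)_+}[g]_R\lesssim[g]_{nR}\lesssim n^{(1-2/p)_+}[g]_R$.
\item[(c)] If $g$ has spectrum in $\mathcal A_j$, then $[g]_{2^{-j}}\approx2^{j(2/p-1)}\|g\|_p$, and $\|g\|_\infty\lesssim2^j[g]_R$ for all $R\ge2^{-j}$.
\end{enumerate}
\end{Lem}

Define
\begin{equation}\label{exponents}
d=(\be-1-\kap)_+,\qquad \ell=d\,\Big|1-\frac2p\Big|,\qquad s_*=s_p+d\Big(1-\frac2p\Big)_+,\qquad R_j=2^{-j+dj_+}.
\end{equation}
For $\si\ge\si_c$ let $\varpi_j=2^{\si_cj+(\si-\si_c)j_+}$ and
\[
\|f\|_{\dot X^\si_{p,q}}=\big\|(\varpi_j[f_j]_{R_j})_{j\in\ZZ}\big\|_{\ell^q},\qquad \|f\|_{X^\si_{p,q}}=\|f\|_p+\|f\|_{\dot X^\si_{p,q}}.
\]
The space $X^\si_{p,q}$ consists of the functions with finite norm. When $q=\infty$ we also require $\varpi_j[f_j]_{R_j}\to0$ as $j\to+\infty$. These spaces increase with $p$ and $q$, and they embed in $\Cc$. Moreover, $X^\si_{2,2}=H^\si$. By Lemma \ref{L:norms},
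\begin{equation}\label{embed}
b^s_{p,q}\subset X^\si_{p,q}\subset b^{s-\ell}_{p,q}\qquad\text{when } s-s_*=\si-\si_c\ge0 .
\end{equation}
In particular, if $\ell=0$, then $X^{\si_c}_{p,q}=b^{s_p}_{p,q}$, and the seminorm $\dot X^{\si_c}_{p,q}$ is equivalent to $\dot B^{s_p}_{p,q}$.

\section{Statements of Main Results}

Set $q_0=1$ if $\kap=\be-1$ and $p\ne2$, and $q_0=\infty$ otherwise.

\begin{Thm}\label{T1}
Let $p,q\in[1,\infty]$, $\si\ge\si_c$ and $X=X^\si_{p,q}$. If $\si=\si_c$, assume $q\le q_0$. Let $\varepsilon\in(0,1)$ and $\lam(t)=(1-\varepsilon)\gamma t$. For every $\tht_0\in X$ there are $T>0$ and a solution $\tht\in C([0,T];X)$ of \eqref{eq}, unique in this class, with the following properties.
\begin{enumerate}
\item[(a)] $e^{\lam(t)\Lam^\kap}\tht\in C([0,T];X)$, and for every $\delta\ge0$,
\begin{equation}\label{gevrey}
\big\|\Lam^\delta e^{\lam(t)\Lam^\kap}\tht(t)\big\|_{\dot X}\le C(\gamma t)^{-\delta/\kap}\|\tht_0\|_{\dot X},\qquad 0<t\le T .
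\end{equation}
The constant depends on $\be,\kap,p,\si,\varepsilon,\delta$ and, if $p\ne2$, on an upper bound for $\|\tht_0\|_X/\gamma$.
\item[(b)] The same $T$ serves for all data in a neighborhood of $\tht_0$ in $X$. On that neighborhood, the maps $\tht_0\mapsto\tht$ and $\tht_0\mapsto e^{\lam(t)\Lam^\kap}\tht$ are continuous into $C([0,T];X)$.
\item[(c)] Let $\si=\si_c$. There is $c=c(\be,\kap,p,\varepsilon)>0$ such that the solution is global, and \eqref{gevrey} holds for all $t>0$, provided $\|\tht_0\|_{\dot X^{\si_c}_{p,q_0}}\le c\gamma$ and, in case $\ell>0$, also $\|\tht_0\|_\infty\le c\gamma$.
\end{enumerate}
\end{Thm}

For $p=q=2$ and $\si=\si_c$ this is \cite[Theorem 3.1]{JKM} with $\alpha=\kap$, with continuous dependence, and with smallness required only in $\dot B^{\si_c}_{2,\infty}$. The bound in $L^2(0,T;\dot H^{\si_c+\kap/2})$ stated there follows from \eqref{envelope} below. The exponent $\kap$ cannot be increased, and $1-\varepsilon$ cannot be replaced by a number larger than $1$. Indeed, for radial data the nonlinearity vanishes and $\tht=e^{-\gamma t\Lam^\kap}\tht_0$.

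The embeddings \eqref{embed} give the following.

\begin{Cor}\label{C1}
Let $s\ge s_*$, and assume $q\le q_0$ if $s=s_*$. Every $\tht_0\in b^s_{p,q}$ has a solution with $e^{\lam(t)\Lam^\kap}\tht\in C([0,T];b^{s-\ell}_{p,q})$, and this solution depends continuously on $\tht_0$.
\end{Cor}

Our second theorem shows that the threshold $s_*$, the loss $\ell$ and the condition $q\le q_0$ are all sharp. Let $\mathring B^s_{p,q}\subset b^s_{p,q}$ be the closure of the Schwartz class.

\begin{Thm}\label{T2}
Let $p\in[1,\infty]\setminus\{2\}$ and $q\in[1,\infty]$. Each of the following holds for all $\tht_0$ in a dense $G_\delta$ subset of $\mathring B^s_{p,q}$.
\begin{enumerate}
\item[(i)] Let $p>2$. Suppose that $\kap<\be-1$ and $s_p\le s<s_*$, or that $\kap=\be-1$, $s=s_p$ and $q>1$. Then \eqref{eq} has no solution on any time interval.
\item[(ii)] Suppose that $\kap<\be-1$, $s\ge s_*$ and $s'>s-\ell$, or that $\kap=\be-1$, $p<2$, $s'=s=s_p$ and $q>1$. Then for no $T>0$ does \eqref{eq} have a solution in $L^\infty(0,T;B^{s'}_{p,\infty})$.
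\end{enumerate}
\end{Thm}

\begin{Cor}\label{C2}
The problem \eqref{eq} is locally well-posed in the critical space $b^{s_p}_{p,q}$ if and only if
\[
p=2,\qquad\text{or}\qquad \kap>\be-1,\qquad\text{or}\qquad \kap=\be-1\ \text{ and }\ q=1 .
\]
In these cases \eqref{gevrey} holds in $\dot B^{s_p}_{p,q}$. In every other case there are data with no solution that stays bounded in $B^{s_p}_{p,\infty}$.
\end{Cor}

For example, if $\kap<\be-1$, the H\"older threshold for existence is $2\be-1-2\kap$, and not the exponent $\be-\kap$ suggested by scaling.

\begin{Rmk}
We make no claim about $\varepsilon=0$, about global regularity for large data, or about the logarithmic endpoint $\be=2$ of \cite{JKM}. Theorem \ref{T2} concerns solutions bounded in $\Cc$, and does not exclude rougher weak solutions.
\end{Rmk}

From now on $\gamma=1$. The general case follows by writing $\tht(t,x)=\gamma\tilde\tht(\gamma t,x)$.

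\section{Commutator estimates}\label{S:comm}

We symmetrize the nonlinearity, in the spirit of the modified flux of \cite{JKM}:
\begin{equation}\label{N}
N(f,g):=u[f]\cdot\nabla g+u[g]\cdot\nabla f=u[f]\cdot\nabla g+\nabla^\perp f\cdot\nabla\Lam^{\be-2}g .
\end{equation}
Thus $u[\tht]\cdot\nabla\tht=\frac12N(\tht,\tht)$. The symbol of $N$ is $\mathsf n(\xi,\eta)=(\xi^\perp\cdot\eta)(|\xi|^{\be-2}-|\eta|^{\be-2})$. For $\lam\ge0$ let $N_\lam$ be the symmetric bilinear operator with symbol $e^{-\lam\Phi}\mathsf n$, where
\begin{equation}\label{Phi}
\Phi(\xi,\eta):=|\xi|^\kap+|\eta|^\kap-|\xi+\eta|^\kap\ge(2-2^\kap)\min\{|\xi|,|\eta|\}^\kap .
\end{equation}
The inequality holds because $a^\kap+b^\kap-(a+b)^\kap$ increases with $b$. By construction,
\[
e^{-\lam\Lam^\kap}N_\lam(f,g)=N(e^{-\lam\Lam^\kap}f,e^{-\lam\Lam^\kap}g).
\]
Recall that $e^{-\lam\Lam^\kap}$ is convolution with a probability measure.

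\begin{Lem}\label{L:bilinear}
Let $\|\cdot\|_Y$ denote $\|\cdot\|_p$ or $[\cdot]_R$. The following hold uniformly in $\lam\ge0$ and $R>0$. If $k\le j-5$, then
\begin{align}
\|\lp_jN_\lam(f_k,g)\|_Y&\lesssim2^{(\be-1)k+j}\|f_k\|_\infty\sum_{|l-j|\le2}\|g_l\|_Y,\label{LH}\\
\|\lp_jN_\lam(f_k,g)-N(e^{-\lam\Lam^\kap}f_k,g_j)\|_Y&\lesssim2^{\be k}\big(1+\lam2^{\kap j}e^{-c\lam2^{\kap k}}\big)\|f_k\|_\infty\sum_{|l-j|\le2}\|g_l\|_Y.\label{COM}
\end{align}
If $k,l\ge j-4$, then $\lp_jN_\lam(f_k,g_l)=0$ unless $|k-l|\le6$, and
\begin{equation}\label{HH}
\|\lp_jN_\lam(f_k,g_l)\|_Y\lesssim2^{2j+(\be-2)l}\|f_k\|_\infty\|g_l\|_Y .
\end{equation}
\end{Lem}

\begin{proof}
For a symbol $\mathsf m$ on a region where $|\xi|\approx a$ and $|\eta|\approx b$, write $\mathsf m=O(M)$ if
\[
|\partial_\xi^\alpha\partial_\eta^{\alpha'}\mathsf m|\lesssim_{\alpha,\alpha'}Ma^{-|\alpha|}b^{-|\alpha'|}\quad\text{for all }\alpha,\alpha'.
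\]
If such a symbol is smooth and supported in the region, its inverse Fourier transform $\mathsf k$ has $L^1(\RR^4)$ norm $\lesssim M$. The associated operator $\iint\mathsf k(y,z)f(x-y)g(x-z)\,dy\,dz$ then has $Y$ norm $\lesssim M\|f\|_\infty\|g\|_Y$. The same is true if the bounds hold in the variables $(\xi+\eta,\eta)$. By the chain rule,
\begin{equation}\label{exp}
\Psi=O(M)\ \text{ and }\ \Psi\gtrsim M\quad\Longrightarrow\quad e^{-\lam\Psi}=O(e^{-c\lam M}).
\end{equation}

Let $k\le j-5$, and insert the factor $\tilde\phi_k(\xi)$. The symbols in \eqref{LH} and \eqref{COM} are then supported where $|\xi|\approx2^k$, $2^{j-2}\le|\eta|\le2^{j+2}$ and $|\xi|\le|\eta|/3$. In particular, $g$ may be replaced by $\sum_{|l-j|\le2}g_l$. On this region $\mathsf n=O(2^{(\be-1)k+j})$. The fundamental theorem of calculus gives
\[
\phi_j(\xi+\eta)-\phi_j(\eta)=O(2^{k-j}),\qquad \mathsf h:=|\xi+\eta|^\kap-|\eta|^\kap=O(2^{k+(\kap-1)j}).
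\]
For $\tau\in[0,1]$, the function $|\xi|^\kap-\tau\mathsf h=(1-\tau)|\xi|^\kap+\tau\Phi$ is $O(2^{\kap k})$, and it is $\gtrsim2^{\kap k}$ by \eqref{Phi}. Hence \eqref{exp} gives $e^{-\lam\Phi}=O(1)$, which proves \eqref{LH}. It also gives
\[
e^{-\lam\Phi}-e^{-\lam|\xi|^\kap}=\lam\mathsf h\int_0^1e^{-\lam(|\xi|^\kap-\tau\mathsf h)}\,d\tau=O\big(\lam2^{k+(\kap-1)j}e^{-c\lam2^{\kap k}}\big).
\]
The symbol in \eqref{COM} is $\mathsf n\,\big(\phi_j(\xi+\eta)e^{-\lam\Phi}-\phi_j(\eta)e^{-\lam|\xi|^\kap}\big)$, so \eqref{COM} follows.

Now let $k,l\ge j-4$. The vanishing for $|k-l|\ge7$ follows from the supports. Otherwise use the variables $\zeta=\xi+\eta$ and $\eta$, and the cutoff $\phi_j(\zeta)\tilde\phi_k(\zeta-\eta)\tilde\phi_l(\eta)=O(1)$. On its support,
\[
\mathsf n=(\zeta^\perp\cdot\eta)\big(|\zeta-\eta|^{\be-2}-|\eta|^{\be-2}\big)=O\big(2^{j+l}\,2^{j+(\be-3)l}\big).
\]
This is immediate for $l<j+5$, and it follows from the fundamental theorem of calculus for $l\ge j+5$. Also $\Phi=O(2^{\kap l})$ and $\Phi\gtrsim2^{\kap l}$, so $e^{-\lam\Phi}=O(1)$. This proves \eqref{HH}.
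\end{proof}

For bounded $f$, both $\nabla S_kf$ and $u[S_kf]$ tend to zero uniformly as $k\to-\infty$. We may therefore expand both arguments of $N$ in blocks indexed by $\ZZ$. For $\lam>0$ we take this expansion, summed over the output frequency $j$, as the definition of $N_\lam$. Pairs with $k,l\le j-5$ do not contribute to $\lp_jN_\lam$, so
\begin{equation}\label{decomp}
\lp_jN_\lam(f,g)=N(S_{j-5}e^{-\lam\Lam^\kap}f,g_j)+I_j(f,g)+II_j(f,g)+III_j(f,g).
\end{equation}
Here $I_j$ is the sum over $k\le j-5$ of the differences in \eqref{COM}, and
\[
II_j=\sum_{k\le j-5}\lp_jN_\lam(g_k,f),\qquad III_j=\sum_{k,l\ge j-4}\lp_jN_\lam(f_k,g_l).
\]
When $f=g$ the two low-high parts coincide, so
\begin{equation}\label{decomp2}
\tfrac12\lp_jN_\lam(f,f)=N(S_{j-5}e^{-\lam\Lam^\kap}f,f_j)+I_j(f,f)+\tfrac12III_j(f,f).
\end{equation}
Summing \eqref{LH} and \eqref{HH} also gives, for $m>\be$ and uniformly in $\lam$,
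\begin{equation}\label{tame}
\|N_\lam(f,g)\|_{B^{m-\be}_{p,1}}\lesssim\|f\|_\infty\|g\|_{B^m_{p,1}}+\|g\|_\infty\|f\|_{B^m_{p,1}} .
\end{equation}

\section{A dissipative equation with transport and dispersion}

\subsection{Energy estimates along particle paths}

\begin{Lem}\label{L:energy}
Let $\nu\in(0,1]$, $\nu'\ge0$ and $j\in\ZZ$. Let $U,V\in L^\infty(0,T;W^{1,\infty})$ be real vector fields with $\Div U=0$. Let $g$ be real, bounded and Lipschitz in time, with spectrum in $\mathcal A_j$, and suppose that
\[
\partial_tg+(\nu\Lam^\kap-\nu'\Delta)g+U\cdot\nabla g+V\cdot\nabla\Lam^{\be-2}g=F .
\]
There is $C_0=C_0(\be,\kap)\ge1$ with the following property. If $p=2$, or if
\begin{equation}\label{Rcond}
2^jR\ge C_0\big(1+\nu^{-1}2^{(\be-1-\kap)j}\|V(t)\|_\infty\big)\quad\text{for a.e. }t,
\end{equation}
then
\[
[g(t)]_R\le[g(0)]_R+C\int_0^te^{-\nu2^{\kap j}(t-t')/32}\Big(\big(\|\nabla U\|_\infty+2^{(\be-2)j}\|\nabla V\|_\infty\big)[g]_R+[F]_R\Big)(t')\,dt' .
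\]
\end{Lem}

\begin{proof}
For $p=2$ the norm does not depend on $R$, so we may always assume \eqref{Rcond}. Let $\mathbf x(t,x)$ be the flow of $U$. Fix $x$ and set
\[
\omega(t,y)=W\big((y-\mathbf x(t,x))/R\big),\qquad G=\omega g,\qquad E(t,x)=\|G(t)\|_2 .
\]
We multiply the equation by $\omega^2g$ and estimate each term.

\emph{Transport.} Since $|\nabla W(z)|\le3\lb z\rb^{-1}W(z)$,
\[
|\partial_t\omega+U\cdot\nabla\omega|=|(U(y)-U(\mathbf x))\cdot\nabla\omega|\le3\|\nabla U\|_\infty\,\omega .
\]
Also $\lb U\cdot\nabla G,G\rb=0$. Hence $\lb\omega(\partial_tg+U\cdot\nabla g),G\rb\ge\frac12\partial_tE^2-3\|\nabla U\|_\infty E^2$.

\emph{Commuting with the weight.} We have $|\omega(y)-\omega(y-z)|\lesssim R^{-1}|z|\lb z/R\rb^3\omega(y-z)$ and $R\ge2^{-j}$. So if $P$ is a convolution whose kernel is bounded by $M2^{2j}\lb2^jz\rb^{-7}$, then
\begin{equation}\label{wcomm}
\|\omega Pg-PG\|_2\lesssim M(2^jR)^{-1}E .
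\end{equation}

\emph{Dissipation.} Let $m_j=\nu2^{\kap j}+\nu'2^{2j}$. Then $(\nu\Lam^\kap-\nu'\Delta)g=\frac1{16}m_jg+Pg$, where $P$ has the nonnegative symbol $(\nu|\xi|^\kap+\nu'|\xi|^2-\frac1{16}m_j)\tilde\phi_j(\xi)$. By \eqref{wcomm}, this term contributes at least $\big(\frac1{16}-C(2^jR)^{-1}\big)m_jE^2$.

\emph{Dispersion.} We have $\nabla\Lam^{\be-2}g=Zg$, where $Z=\nabla\Lam^{\be-2}\tilde\phi_j(D)$ is real and skew-adjoint. Therefore
\[
2|\lb V\cdot ZG,G\rb|=|\lb V\cdot ZG-Z\cdot(VG),G\rb|\lesssim2^{(\be-2)j}\|\nabla V\|_\infty E^2 .
\]
By \eqref{wcomm}, replacing $ZG$ by $\omega Zg$ costs at most $C2^{(\be-1)j}\|V\|_\infty(2^jR)^{-1}E^2$.

If $C_0$ is large, then \eqref{Rcond} makes the two terms containing $(2^jR)^{-1}$ sum to at most $m_jE^2/32$. Thus
\[
\partial_tE+\tfrac1{32}\nu2^{\kap j}E\le C\big(\|\nabla U\|_\infty+2^{(\be-2)j}\|\nabla V\|_\infty\big)E+\|\omega F\|_2 .
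\]
Integrate in time and take the $L^p$ norm in $x$. The flow preserves measure, so $\|E(t,\cdot)\|_p=R^{2/p}[g(t)]_R$, and likewise for $F$. The lemma follows.
\end{proof}

\subsection{Apriori estimates}
Fix $L\ge1$ and abbreviate $[g]_j=[g]_{LR_j}$. By Lemma \ref{L:norms}, uniformly in $L$,
\begin{equation}\label{compare}
\|g_j\|_\infty\lesssim2^j[g_j]_j,\qquad [g]_j\lesssim2^{l-j}[g]_l\quad(l\ge j-4).
\end{equation}
Also $L^{-1}[g]_{R_j}\lesssim[g]_j\lesssim L[g]_{R_j}$. To verify \eqref{Rcond} we use the quantities
\[
A(g)=\sup_{j\in\ZZ}2^{(\be-1-\kap)j-dj_+}\|\nabla S_{j-5}g\|_\infty,\qquad \mu_k(g)=2^{(\be-\kap)k}\|g_k\|_\infty .
\]
Let $p\ne2$. We have $\|\nabla g_k\|_\infty\lesssim2^{(1+\kap-\be)k}\mu_k(g)$. Summing this separately in the three cases $\kap>\be-1$, $\kap=\be-1$ and $\kap<\be-1$ gives
\begin{align}
A(g)&\lesssim2^J\|S_Jg\|_\infty+\|(\mu_k(g))_{k\ge J}\|_{\ell^{q_0}}&&\text{for every }J\ge0,\label{A1}\\
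A(g)&\lesssim\|(\mu_k(g))_{k\in\ZZ}\|_{\ell^{q_0}}&&\text{if }d=0.\label{A2}
\end{align}
In particular, $A(g)\lesssim\|g\|_X$ for the spaces $X$ of Theorem \ref{T1}.

Let $f\in L^\infty(0,T;X)$, $0\le\lam(t)\le T$ and $\vartheta=e^{-\lam(t)\Lam^\kap}f$. We make two hypotheses on $[0,T]$.
\begin{itemize}
\item[(H1)] $2^{\si_cj}[f_j]_j\le M$ for all $j$, $\ 2^{\si_cj}[f_j]_j\le\rho$ for $j\ge J$, and $TM2^{\kap J}\le\rho$.
\item[(H2)] Either $p=2$, or $L\ge C_0(1+\nu^{-1}A(\vartheta(t)))$.
\end{itemize}
We allow $J=-\infty$, in which case $T$ is arbitrary. Put $\alpha_0=(\be-\kap)/2$. A positive sequence $(c_j)$ is an \emph{envelope} if $c_j\le2^{\alpha_0|j-k|}c_k$ for all $j,k$.

\begin{Prop}\label{P}
There is $\rho_0=\rho_0(\be,\kap,p,\si,\nu)>0$ such that the following hold under \textup{(H1)} and \textup{(H2)} with $\rho\le\rho_0$.
\begin{enumerate}
\item[(a)] Suppose that $\nu'\ge0$ and
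\begin{equation}\label{feq}
\partial_tf+(\nu\Lam^\kap-\nu'\Delta)f+\tfrac12N_{\lam(t)}(f,f)=0 .
\end{equation}
Let $(c_j)$ be an envelope with $\varpi_j[f_j(0)]_j\le c_j$ and $\varpi_j[f_j(t)]_j\le2c_j$ for all $j$ and $t\le T$. Then $\varpi_j[f_j(t)]_j\le\frac32c_j$.
\item[(b)] Suppose that $\lam=0$, and that $w\in L^\infty(0,T;X)$ solves $\partial_tw+\Lam^\kap w+N(f,w)=0$. With $r=(1+\be)/2$,
\[
\sup_{t\le T}\sup_j2^{rj}[w_j(t)]_j\le2\sup_j2^{rj}[w_j(0)]_j .
\]
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\mu_k=\mu_k(f)$ and $\Gamma_j=\rho2^{\kap j}+M2^{\kap J}$. By \eqref{compare} and (H1),
\begin{equation}\label{Gamma}
\sum_{k\le j}2^{\kap k}\mu_k\lesssim\Gamma_j,\qquad \sum_k\lam2^{\kap k}e^{-c\lam2^{\kap k}}\mu_k\lesssim\rho+TM2^{\kap J}\lesssim\rho,\qquad \int_0^te^{-\nu2^{\kap j}(t-t')/32}\,\Gamma_j\,dt'\lesssim\frac\rho\nu .
\end{equation}
By \eqref{N}, the first term on the right of \eqref{decomp} and of \eqref{decomp2} has the form treated in Lemma \ref{L:energy}, with $U=u[S_{j-5}\vartheta]$ and $V=\nabla^\perp S_{j-5}\vartheta$. Condition \eqref{Rcond} for $R=LR_j$ follows from (H2). Since $\be<2$,
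\begin{equation}\label{UV}
\|\nabla U\|_\infty+2^{(\be-2)j}\|\nabla V\|_\infty\lesssim\sum_{k\le j}2^{\be k}\|f_k\|_\infty\lesssim\Gamma_j .
\end{equation}
From \eqref{COM}, \eqref{HH}, \eqref{compare} and \eqref{Gamma} we obtain, for any $g$,
\begin{equation}\label{errors}
[I_j(f,g)]_j+[III_j(f,g)]_j\lesssim\Gamma_j\sum_{l\ge j-4}2^{-(1-\kap)(l-j)}[g_l]_l .
\end{equation}
For $III_j$ we used that, when $|k-l|\le6$,
\[
2^{2j+(\be-2)l}\|f_k\|_\infty2^{l-j}\lesssim2^{j-l}2^{\kap k}\mu_k\lesssim2^{-(1-\kap)(l-j)}\Gamma_j .
\]

(a) For $l\ge j-4$ we have $\varpi_j/\varpi_l\lesssim2^{-\si_c(l-j)}$, and $\si_c>\alpha_0$. So for $g=f$ the right side of \eqref{errors} is $\lesssim\Gamma_jc_j/\varpi_j$. Lemma \ref{L:energy}, together with \eqref{decomp2}, \eqref{UV} and \eqref{Gamma}, gives
\[
\varpi_j[f_j(t)]_j\le(1+C\rho/\nu)c_j .
\]
This is the claim when $\rho_0$ is small.

(b) Call the left side $\mathsf b$. It is finite: at high frequencies because $r<\si_c$, and at low frequencies because $r>1$ and $w\in L^\infty_tL^p$. For $g=w$ the right side of \eqref{errors} is $\lesssim2^{-rj}\Gamma_j\mathsf b$. By \eqref{LH}, \eqref{compare} and $r<\be$,
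\[
[II_j(f,w)]_j\lesssim\sum_{k\le j-5}2^{(\be-1)k+j}\,2^{(1-r)k}\mathsf b\sum_{|l-j|\le2}[f_l]_l\lesssim2^{(1+\be-r)j}\,\mathsf b\sum_{|l-j|\le2}[f_l]_l\lesssim2^{-rj}\Gamma_j\mathsf b .
\]
Lemma \ref{L:energy}, applied with dissipation coefficient $1\ge\nu$, gives $\mathsf b\le\sup_j2^{rj}[w_j(0)]_j+C\rho\,\mathsf b$. The claim follows for small $\rho_0$.
\end{proof}

\section{Existence, uniqueness, and smoothing: Proof of Theorem \ref{T1}}

It suffices to prove \eqref{gevrey} for $\delta=0$. Indeed, the kernel of $t^{\delta/\kap}\Lam^\delta e^{-\varepsilon t\Lam^\kap/2}$ is bounded in $L^1$ uniformly in $t$, so the general case follows from the case $\delta=0$ with $\varepsilon/2$ in place of $\varepsilon$. Set $\nu=\varepsilon$ and $\lam(t)=(1-\nu)t$. Constant data give constant solutions, so in the construction we assume that $\tht_0$ is not constant.

\subsection{Existence and Gevrey regularity}
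Consider \eqref{feq} with $\nu'=1/n$ and datum $S_n\tht_0$, in the space $\mathcal Z=B^{m}_{p,1}$ with $m=\si+4$. The linear semigroup maps $B^{m-\be}_{p,1}$ to $\mathcal Z$ with norm $\lesssim1+(t/n)^{-\be/2}$, which is locally integrable in $t$. By \eqref{tame}, Picard iteration gives a solution $f^n$ that is continuous with values in $\mathcal Z$. By \eqref{tame} and Gronwall's inequality, it extends as long as $\|f^n\|_\infty$ stays bounded.

The function $\tht^n=e^{-\lam(t)\Lam^\kap}f^n$ is a classical solution of \eqref{eq} with $-\frac1n\Delta\tht^n$ added. The maximum principle for divergence-free drifts (cf.\ \cite{CC}) gives
\begin{equation}\label{maxp}
\|\tht^n(t)\|_{\tilde p}\le\|S_n\tht_0\|_{\tilde p}\le C_1\|\tht_0\|_{\tilde p},\qquad \tilde p\in\{p,\infty\},
\end{equation}
where $C_1$ is the $L^1$ norm of the kernel of $S_0$.

We now choose the parameters, in order. If $p=2$, we take $L=1$ and disregard every statement about $A$. Otherwise, we take $A_0=C\|\tht_0\|_X$ with $A(S_n\tht_0)\le A_0$ for all $n$, and put $L=C_0(1+\nu^{-1}(A_0+1))$. Define the envelope
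\[
c_j=C_1\sum_{k\in\ZZ}2^{-\alpha_0|j-k|}\varpi_k[\lp_k\tht_0]_k,\qquad\text{and let}\qquad \bar c_j=2^{-(\si-\si_c)j_+}c_j .
\]
Then $\|c\|_{\ell^q}\lesssim L\|\tht_0\|_{\dot X}$, and $c_j\to0$ as $j\to+\infty$. Let $M=2\sup_jc_j$, and let $\rho\le\rho_0$ be a small constant. Since $\si>\si_c$ or $q\le q_0$, we can choose $J\ge0$ with
\[
\|(2\bar c_j)_{j\ge J}\|_{\ell^{q_0}}\le\rho .
\]
Finally, let $T$ be small, with $TM2^{\kap J}\le\rho$.

Consider the two bounds
\begin{equation}\label{boot}
\sup_jc_j^{-1}\varpi_j[f^n_j(t)]_j\le2,\qquad A(\tht^n(t))\le A_0+1 .
\end{equation}
They hold strictly at $t=0$. Their left sides are continuous in $t$, since both are continuous seminorms on $\mathcal Z$. For the first one, note that $c_j\ge2^{-\alpha_0|j|}c_0$ with $\alpha_0<\min\{1,s_p\}$, and that $\mathcal Z\subset X^{\si+1}_{p,1}$.

Suppose \eqref{boot} holds on an initial subinterval of $[0,T]$. Then (H1) and (H2) hold there, and Proposition \ref{P}(a) improves the first bound to $3/2$. Next, $\|u[\tht^n]\|_\infty\lesssim\|\tht_0\|_\infty+M$. The equation therefore gives
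\[
\|S_J(\tht^n(t)-\tht^n(0))\|_\infty\le C'2^{2J}t,
\]
with $C'$ depending only on $\|\tht_0\|_\infty$ and $M$. Applying \eqref{A1} to $\tht^n(t)-\tht^n(0)$, we get
\[
A(\tht^n(t))\le A_0+CC'2^{3J}T+C\rho\le A_0+\tfrac12
\]
for $\rho$ and $T$ small. Lastly, the first bound in \eqref{boot} and \eqref{maxp} give
\[
\|f^n\|_\infty\le\|S_0e^{\lam\Lam^\kap}\tht^n\|_\infty+CM\le C(T)\|\tht_0\|_\infty+CM .
\]
Hence $f^n$ exists on $[0,T]$ and satisfies \eqref{boot} there, for every $n$.

Lemma \ref{L:compact} now gives a solution $\tht$. By Fatou's lemma, $\|\tht(t)\|_p\le C_1\|\tht_0\|_p$, $A(\tht(t))\le A_0+1$, and
\begin{equation}\label{envelope}
\sup_{0\le t\le T}\varpi_j\big[\lp_je^{\lam(t)\Lam^\kap}\tht(t)\big]_j\le2c_j\qquad\text{for all }j\in\ZZ .
\end{equation}
Taking the $\ell^q$ norm proves \eqref{gevrey}.

\subsection{Continuity in time}
For each $k$, the equation gives $\partial_tS_k\tht\in L^\infty(0,T;L^p)$. So $S_k\tht$ and $S_ke^{\lam(t)\Lam^\kap}\tht$ are continuous with values in $X$. By \eqref{envelope}, they converge in $X$ as $k\to\infty$, uniformly in $t$. This completes the proof of (a).

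\subsection{Uniqueness}
Let $\tht^1,\tht^2\in C([0,T];X)$ be solutions with the same datum. Set $f=(\tht^1+\tht^2)/2$ and $w=\tht^1-\tht^2$. Then
\[
\partial_tw+\Lam^\kap w+N(f,w)=0 .
\]
The set $f([0,T])$ is compact in $X$. We can therefore choose $L$, and then $M$ and $J$, so that (H1) and (H2) hold with $\lam=0$ on all time intervals of some fixed length. On the first such interval, Proposition \ref{P}(b) gives $w_j=0$ for all $j$. Thus $w$ does not depend on $x$, and its equation reduces to $\partial_tw=0$. So $w=0$ there, and we iterate.

\subsection{Continuous dependence}
The envelope depends continuously in $\ell^q$ on the datum. Hence $A_0$, $L$, $M$, $J$ and $T$ can be chosen uniformly on a neighborhood of $\tht_0$. Suppose that $\tht_0^{(n)}\to\tht_0^{(\infty)}$ in this neighborhood, and let $w^{(n)}$ be the difference of the corresponding solutions. The average of these solutions satisfies (H1) and (H2) with $\lam=0$. By Proposition \ref{P}(b), $\lp_jw^{(n)}\to0$ in $C([0,T];L^p)$ for each $j$.

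For the low frequencies, the equation and the uniform bounds on $\|\tht\|_p$ and $\|u\|_\infty$ give
\[
\|S_{-k}w^{(n)}(t)\|_p\le C_1\|w^{(n)}(0)\|_p+C2^{-\kap k},\qquad k\ge0 .
\]
It follows that $S_kw^{(n)}\to0$ in $C([0,T];L^p)$ for each $k$. The high frequencies are small uniformly in $n$, by \eqref{envelope} and the convergence of the envelopes. This proves (b).

\subsection{Global existence}
Let $\si=\si_c$. Take $L=C_0(1+\nu^{-1})$ and $J=-\infty$, and keep only the first bound in \eqref{boot}. Since $\|c\|_{\ell^{q_0}}\lesssim L\|\tht_0\|_{\dot X^{\si_c}_{p,q_0}}$, that bound implies (H1) for small data.

For $p\ne2$ it also implies $A(\tht^n)\le1$, and hence (H2). If $d=0$, this follows from \eqref{A2}. If $d>0$, it follows from \eqref{A1} with $J=0$, from \eqref{maxp}, and from the smallness of $\|\tht_0\|_\infty$. The argument above therefore applies for every $T$, with constants in \eqref{envelope} independent of $T$. This proves (c). \qed

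\section{Sharpness: Proof of Theorem \ref{T2}}

In this section $\kap\le\be-1$, so $d=\be-1-\kap$. We perturb a smooth solution $\bar\tht$ by a wave that focuses or spreads. Constants denoted by $C$ do not depend on $\bar\tht$, whereas $C_{\bar\tht}$ may.

\subsection{Stability}
The velocity can be written as $u[w](x)=\int\mathcal K(x-y)(w(y)-w(x))\,dy$, where $\mathcal K$ is odd and homogeneous of degree $-1-\be$. Let $w\in L^2\cap C^a$ with $a>\be-1$, and let $\nabla\Theta\in L^2\cap W^{1,\infty}$. Truncate to $|x-y|>\epsilon$, symmetrize in $x$ and $y$, and let $\epsilon\to0$. This gives
\[
\lb u[w]\cdot\nabla\Theta,w\rb=\frac12\iint\mathcal K(x-y)\cdot\big(\nabla\Theta(x)-\nabla\Theta(y)\big)w(x)w(y)\,dx\,dy .
\]
Therefore
\begin{equation}\label{sym}
|\lb u[w]\cdot\nabla\Theta,w\rb|\le C\mathcal N(\Theta)\|w\|_2^2,\qquad \mathcal N(\Theta):=\int\frac{\|\nabla\Theta(\cdot+z)-\nabla\Theta\|_\infty}{|z|^{1+\be}}\,dz .
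\end{equation}

\begin{Lem}\label{L:stab}
Let $\Theta\in C^1([0,T];H^4)$ be real, and set $\mathcal E=\partial_t\Theta+\Lam^\kap\Theta+u[\Theta]\cdot\nabla\Theta$. Every solution $\tht$ with datum $\Theta(0)$ satisfies
\[
\|\tht(t)-\Theta(t)\|_2\le\exp\Big(C\int_0^t\mathcal N(\Theta)\Big)\int_0^t\|\mathcal E\|_2 .
\]
\end{Lem}

\begin{proof}
Since $\be-\kap\ge1$, the difference $w=\tht-\Theta$ is bounded in $C^a$ for every $a<1$. With $u=u[\tht]\in L^\infty_tC^{1-\kap}$, it solves
\[
\partial_tw+\Lam^\kap w+\Div(uw)=H:=-u[w]\cdot\nabla\Theta-\mathcal E\in L^\infty_t(L^2\cap L^\infty).
\]
Mollify in space with a kernel $\varrho_\epsilon$. As in \cite{CET}, the commutator
\[
u\cdot\nabla w_\epsilon-\Div(uw)_\epsilon=\int\nabla\varrho_\epsilon(z)\cdot\big(u(x)-u(x-z)\big)\big(w(x-z)-w(x)\big)\,dz
\]
is $O(\epsilon^{a-\kap})$ uniformly. It tends to zero if we take $a>\kap$.

For $R\ge1$ let $\omega_R=\lb x/R\rb^{-2-\kap}$, so that $|\Lam^\kap\omega_R|+|\nabla\omega_R|\lesssim R^{-\kap}\omega_R$. Multiply the mollified equation by $2w_\epsilon\omega_R$, use the pointwise inequality $2w_\epsilon\Lam^\kap w_\epsilon\ge\Lam^\kap(w_\epsilon^2)$ of \cite{CC}, and let $\epsilon\to0$. We obtain
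\[
\int w(t)^2\omega_R\le C(1+\|u\|_{L^\infty_{t,x}})R^{-\kap}\int_0^t\!\!\int w^2\omega_R+2\int_0^t\!\!\int Hw\,\omega_R .
\]
Gronwall's inequality bounds the left side uniformly in $R$, so $w\in L^\infty_tL^2$. Letting $R\to\infty$ gives $\|w(t)\|_2^2\le2\int_0^t\lb H,w\rb$. We conclude by \eqref{sym} and Gronwall's inequality.
\end{proof}

\subsection{Focusing and spreading waves}
Let $\bar\tht_0\ne0$ be a Schwartz function, and put $K=\|\nabla\bar\tht_0\|_\infty$. By Theorem \ref{T1}, its solution $\bar\tht$ lies in $C([0,T_0];H^m)$ for some $T_0>0$, where $m$ is as large as we wish. Let $\mathcal Lg=\partial_tg+N(\bar\tht,g)$. The next lemma is proved in Appendix \ref{A:wkb}.

\begin{Lem}\label{L:wkb}
Let $\delta\in(0,1)$, $t_*=\delta h^\kap$ and $t_0\in\{0,t_*\}$, and set $\tau(t)=1+Kh^{1-\be}|t-t_0|$. For all sufficiently small $h>0$ there is a real $g\in C^1([0,t_*];L^2)$, with spectrum in $\{\frac12\le h|\xi|\le2\}$, such that on $[0,t_*]$
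\[
\tfrac12\le\|g\|_2^2\le2,\qquad \|\mathcal Lg\|_2\le C_{\bar\tht},\qquad \|g\|_r\le C(h\tau)^{2/r-1}\quad(1\le r\le\infty).
\]
\end{Lem}

\subsection{The category argument}
Let $(\bar s,\bar p)=(\be-\kap,\infty)$ in case (i), and $(\bar s,\bar p)=(s',p)$ in case (ii). Let $\mathcal F_n$ be the set of data in $\mathring B^s_{p,q}$ that have a solution on $[0,1/n]$ with
\[
\|\tht(t)\|_{\Cc}+\|\tht(t)\|_{B^{\bar s}_{\bar p,\infty}}\le n\qquad\text{for all }t\le1/n .
\]
By Lemma \ref{L:compact} and Fatou's lemma, $\mathcal F_n$ is closed. Any datum for which the conclusion of the theorem fails lies in some $\mathcal F_n$. By Baire's theorem, it remains to show that no $\mathcal F_n$ contains a ball.

Suppose that $\mathcal F_n$ contains a ball, and pick a Schwartz function $\bar\tht_0\ne0$ in the concentric ball of half the radius. If $d=0$, we can also make $K$ as large as we wish. To see this, note that then $s=1+2/p$ and $q>1$. Take a Schwartz function $\psi$ with spectrum in $\mathcal A_0$ and $\nabla\psi(0)\ne0$. The sums $\sum_{k=1}^{k_0}k^{-1}2^{-k}\psi(2^kx)$ are bounded in $B^s_{p,q}$, while their gradients at the origin are unbounded as $k_0\to\infty$. We add a small multiple of one of them.

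Apply Lemma \ref{L:wkb} with $t_0=t_*$ if $p>2$, and with $t_0=0$ if $p<2$. For a constant $\Upsilon\ge1$, set
\[
\tau_*=1+\delta Kh^{-d},\qquad \alpha=\Upsilon h^{\bar s}\big(h\tau(t_*)\big)^{1-2/\bar p},\qquad \Theta=\bar\tht+\alpha g .
\]
The parameters are chosen in the following order: $\delta$ small depending only on $\be$ and $\kap$; then $\Upsilon$ large depending on $n$; then $K$ large, if $d=0$; and finally $h$ small. In this way $\tau_*$ is as large as we wish. Note that $(\tau(0),\tau(t_*))$ equals $(\tau_*,1)$ if $p>2$, and $(1,\tau_*)$ if $p<2$.

\subsubsection*{Size of the perturbation}
Put $s''=s_p$ in case (i) and $s''=s'$ in case (ii). In every case,
\[
\|\alpha g(0)\|_{B^s_{p,q}}\le C\alpha h^{-s}(h\tau(0))^{2/p-1}=C\Upsilon D,\qquad D:=h^{s''-s}\tau_*^{-|1-2/p|}.
\]
If $d>0$, then $D\le C_{\bar\tht}h^{s''-s+\ell}\to0$ as $h\to0$. If $d=0$, then $D=(1+\delta K)^{-|1-2/p|}$, which is small for large $K$. The function $g(0)$ is integrable and has compact spectrum, so it lies in $\mathring B^s_{p,q}$. Hence $\Theta(0)\in\mathcal F_n$. Let $\tht$ be a corresponding solution.

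We also have $\alpha\le\Upsilon h^{\si_c}$. In case (i) this is an equality. In case (ii) with $p>2$ it holds because $s'\ge s_p$. For $p<2$ it holds because $\alpha=\Upsilon h^{\si_c+s-s_p}D$, with $s\ge s_p$ and $D\le1$.

\subsubsection*{Comparison with the true solution}
For $\tau_*$ large,
\begin{equation}\label{nonlin}
\int_0^{t_*}\alpha h^{-\be}\|g\|_\infty\,dt\le C\Upsilon h^{-\kap}\int_0^{t_*}\frac{dt}{\tau(t)}=C\Upsilon\delta\,\frac{\log\tau_*}{\tau_*-1}\le\delta .
\end{equation}
The residual of $\Theta$ is $\mathcal E=\alpha(\mathcal Lg+\Lam^\kap g)+\alpha^2u[g]\cdot\nabla g$. Bernstein's inequality gives
\[
\|\mathcal E\|_2\le\alpha\big(C_{\bar\tht}+Ch^{-\kap}+C\alpha h^{-\be}\|g\|_\infty\big),\qquad \mathcal N(\Theta)\le C_{\bar\tht}+C\alpha h^{-\be}\|g\|_\infty .
\]
For small $h$ we have $t_*\le1/n$ and $C_{\bar\tht}t_*\le\delta$. Lemma \ref{L:stab} and \eqref{nonlin} then give
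\[
\|\tht(t_*)-\Theta(t_*)\|_2\le C\delta\alpha\le\alpha/8 ,
\]
where the last inequality fixes $\delta$.

\subsubsection*{Conclusion}
For $m$ large, $|\lb\bar\tht,g\rb|\le C_{\bar\tht}h^m=o(\alpha)$ as $h\to0$. Hence $\lb\tht(t_*),g(t_*)\rb\ge\alpha/4$. On the other hand, let $\bar p'$ be the exponent dual to $\bar p$. By the location of the spectrum of $g$,
\[
\lb\tht(t_*),g(t_*)\rb\le Ch^{\bar s}\|\tht(t_*)\|_{B^{\bar s}_{\bar p,\infty}}\|g(t_*)\|_{\bar p'}\le Cnh^{\bar s}\big(h\tau(t_*)\big)^{1-2/\bar p}=\frac{Cn}{\Upsilon}\,\alpha .
\]
This is a contradiction once $\Upsilon>4Cn$. \qed

\appendix

\section{Proof of Lemma \ref{L:norms}}\label{A:norms}

(a) By scaling we may take $R=1$. Let $x_Q$ be the center of $Q$. For $x\in Q$,
\[
\|g\|_{L^2(Q)}\lesssim\|W(\cdot-x)g\|_2\lesssim\sum_{Q'}W(x_Q-x_{Q'})\|g\|_{L^2(Q')}.
\]
Since $W$ is summable over the lattice, Young's inequality gives (a).

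(b) The norms at comparable radii are comparable, so we may assume that $n$ is an integer. Each square of side $nR$ consists of $n^2$ squares of side $R$. The claim then follows from (a) and the inequalities
\[
n^{-(2/p-1)_+}\|v\|_{\ell^p}\le\|v\|_{\ell^2}\le n^{(1-2/p)_+}\|v\|_{\ell^p},\qquad v\in\RR^{n^2}.
\]

(c) By scaling we may take $j=0$. Then $g=k*g$ for a fixed Schwartz function $k$. For unit squares this gives
\[
\|g\|_{L^\infty(Q)}\lesssim\sum_{Q'}W(x_Q-x_{Q'})\|g\|_{L^1(Q')}.
\]
So the $\ell^p$ norms of $(\|g\|_{L^r(Q)})_Q$ are comparable for all $r\in[1,\infty]$. Taking $r=2$ and $r=p$ gives the first claim. The same bound shows that $\|g\|_\infty\lesssim\sup_Q\|g\|_{L^2(Q)}\lesssim[g]_R$ for $R\ge1$. \qed

\section{Proof of Lemma \ref{L:wkb}}\label{A:wkb}

Write $\mathcal L=\partial_t+U\cdot\nabla+V\cdot\nabla\Lam^{\be-2}$, where $U=u[\bar\tht]$ and $V=\nabla^\perp\bar\tht$. By the equation, $U$ and $V$ have as many bounded derivatives in $(t,x)$ as we need. Below, $k_1$ is a fixed large integer.

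Choose $x_0$ with $|V(0,x_0)|=K$. Put $\xi_0=V(0,x_0)/K$ and $P(\xi)=\xi|\xi|^{\be-2}$. The Hessian of $\xi_0\cdot P$ at $\xi_0$ has eigenvalues $(\be-1)(\be-2)$ and $\be-2$. It is therefore negative definite on $B(\xi_0,3r_0)$ for some $r_0=r_0(\be)\le1/6$. Fix smooth functions $a$ and $\Pi$, radial about $\xi_0$. We take $a\ne0$ supported in $B(\xi_0,r_0)$, and $\Pi$ supported in $B(\xi_0,3r_0)$ with $\Pi=1$ on $B(\xi_0,2r_0)$.

\subsection*{The phase}
For $\epsilon\in[0,1]$ and $\xi\in B(\xi_0,r_0)$, solve
\begin{equation}\label{HJ}
\partial_t\varphi+U\cdot\nabla\varphi+\epsilon V\cdot P(\nabla\varphi)=0,\qquad \varphi|_{t=t_0}=(x-x_0)\cdot\xi .
\end{equation}
The method of characteristics gives a solution on a time interval that depends only on $\bar\tht$. On it, $\nabla\varphi\in B(\xi_0,2r_0)$, and $\varphi-(x-x_0)\cdot\xi$ has bounded derivatives in $(t,x,\xi,\epsilon)$ up to any fixed order.

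For $\epsilon=0$ the solution is $y(t,x)\cdot\xi$, where $y(t,\cdot)$ is the backward flow of $U$ minus $x_0$. This map preserves measure, and $|y-(x-x_0)|\le C_{\bar\tht}t_*$. The difference $\varphi-y\cdot\xi$ vanishes when $\epsilon=0$ and when $t=t_0$. Its time derivative at $t_0$ is $-\epsilon V(t_0,x)\cdot P(\xi)$. By Taylor's formula, for $t\in[0,t_*]$,
\[
\varphi=y\cdot\xi-\epsilon(t-t_0)K\psi,\qquad \big\|\psi-K^{-1}V(0,x)\cdot P\big\|_{C^{k_1}_\xi}\le C_{\bar\tht}t_* .
\]
Now take $\epsilon=h^{2-\be}$. Then $\varphi/h=y\cdot\xi/h\mp(\tau-1)\psi$, and $\|\psi\|_{C^{k_1}_\xi}\le C$ for small $h$.

\subsection*{The dispersive bound}
For an amplitude $b(t,x,\xi)$ supported in $\xi\in\operatorname{supp}a$, define $\mathcal I[b]=h^{-1}\int e^{i\varphi/h}b\,d\xi$. We claim that
\begin{equation}\label{disp}
|\mathcal I[b](t,x)|\le C\|b(t,x,\cdot)\|_{C^{k_1}_\xi}\,(h\tau)^{-1}\big\lb y/(h\tau)\big\rb^{-3}.
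\end{equation}
Let $C_2$ be a large constant. If $|y|\ge C_2h\tau$, the $\xi$-gradient of $\varphi/h$ has size at least $|y|/(2h)$, and its higher derivatives are $O(\tau)$. Three integrations by parts give \eqref{disp}.

If $|y|\le C_2h\tau$, then $|x-x_0|\le C_2h\tau+C_{\bar\tht}t_*$, which tends to $0$ with $h$. So $\psi$ is close to $\xi_0\cdot P$ in $C^{k_1}_\xi$, and its Hessian is uniformly negative definite. The stationary phase estimate in two dimensions \cite[Section 7.7]{Ho} bounds the integral by $C\tau^{-1}\|b\|_{C^{k_1}_\xi}$, uniformly in the linear part of the phase. This proves \eqref{disp}.

Since $y(t,\cdot)$ preserves measure, \eqref{disp} implies
\begin{equation}\label{Lr}
\|\mathcal I[b](t)\|_r\le C\sup_x\|b\|_{C^{k_1}_\xi}\,(h\tau)^{2/r-1},\qquad 1\le r\le\infty .
\end{equation}

\subsection*{The residual}
Let $Q\in C_c^\infty$, and let $b$ have bounded derivatives in $(x,\xi)$. We use $Q(hD)F(x)=\int\check Q(z)F(x-hz)\,dz$ together with the expansion
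\[
\varphi(x-hz)=\varphi(x)-hz\cdot\nabla\varphi(x)+O(h^2|z|^2),
\]
which may be differentiated in $\xi$. This gives
\[
Q(hD)\mathcal I[b]=\mathcal I[Q(\nabla\varphi)b]+h\,\mathcal I[b'],\qquad \sup_x\|b'\|_{C^{k_1}_\xi}\le C_{\bar\tht}.
\]
Let $G=\Pi(hD)\mathcal I[a]$. Then
\[
\mathcal LG=\frac ih\Big(\Pi(hD)\mathcal I[a\,\partial_t\varphi]+U\cdot(\xi\Pi)(hD)\mathcal I[a]+\epsilon V\cdot(P\Pi)(hD)\mathcal I[a]\Big).
\]
Expand each of the three terms as above. Since $\Pi(\nabla\varphi)=1$, the leading terms cancel by \eqref{HJ}. Hence $\|\mathcal LG\|_2\le C_{\bar\tht}$ by \eqref{Lr}.

Set $g=\operatorname{Re}G$. It has the required spectrum, and \eqref{Lr} gives its $L^r$ bounds. As $\mathcal L$ is real, $\|\mathcal Lg\|_2\le C_{\bar\tht}$. At $t=t_0$, Plancherel's theorem shows that $\|g(t_0)\|_2$ is a fixed multiple of $\|a\|_2$, and we normalize $a$ so that it equals $1$. Finally, $\Div U=0$ and \eqref{sym} give $\big|\frac d{dt}\|g\|_2^2\big|\le C_{\bar\tht}$. Since $t_*\to0$ with $h$, we have $\frac12\le\|g\|_2^2\le2$ on $[0,t_*]$ for small $h$. \qed

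\end{document}
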